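\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm,geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\dd}{\mathrm d}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\avg}[1]{\{\!\{#1\}\!\}}
\newcommand{\bU}{\mathbf U}\newcommand{\bF}{\mathbf F}\newcommand{\bW}{\mathbf W}
\newcommand{\bR}{\mathbf R}\newcommand{\bB}{\mathbf B}\newcommand{\bH}{\mathbf H}
\newcommand{\bv}{\mathbf v}\newcommand{\bu}{\mathbf u}\newcommand{\mm}{\mathbf m}
\newcommand{\ba}{\mathbf a}\newcommand{\bn}{\mathbf n}\newcommand{\be}{\mathbf e}
\newcommand{\br}{\mathbf r}\newcommand{\by}{\mathbf y}\newcommand{\bG}{\mathbf G}

\title{\large\bf Existence and Nonexistence of High-order Entropy Stable Schemes for Relativistic Hydrodynamics with an Arbitrary Causal Equation of State}
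\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-12mm}

\begin{abstract}
The explicit entropy conservative (EC) fluxes known for relativistic hydrodynamics (RHD) require a Synge-type equation of state (EOS), in which the enthalpy depends only on $p/\rho$. This paper removes that restriction and treats every smooth causal EOS $h(p,\rho)$. We find all entropy pairs and give a necessary and sufficient condition on the EOS for a globally strictly convex entropy to exist. (The classification and the necessity exclude one degenerate class of EOSs in one space dimension.) The condition always holds on compact ranges of density and pressure. For every smooth strictly convex entropy in the classification, we construct an explicit, smooth, Lorentz covariant two-point EC flux. It yields semi-discrete entropy stable (ES) schemes of arbitrary order that preserve stationary contacts and slip lines exactly. Conversely, under a sign normalization, the existence of any conservative ES scheme forces the entropy to be convex, so the condition on the EOS is sharp. Causality alone does not suffice. Every ideal gas with adiabatic index in $(1,2)$ has arbitrarily small analytic causal perturbations for which no consistent conservative scheme is ES for any entropy with nonsingular Hessian. The EC flux extends to relativistic magnetohydrodynamics by adding a polynomial that does not depend on the EOS.
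\end{abstract}

\section{Introduction}

This paper asks for which equations of state special relativistic hydrodynamics (RHD) can be discretized in an entropy stable way. In $d$ space dimensions, with the speed of light equal to one, the equations are
\begin{equation}\label{eq:RHD}
\frac{\partial\bU}{\partial t}+\sum_{i=1}^d\frac{\partial\bF_i(\bU)}{\partial x_i}=\mathbf 0,\qquad
\bU=\begin{pmatrix}D\\ \mm\\ E\end{pmatrix}
=\begin{pmatrix}\rho\gamma\\ \rho h\gamma^2\bv\\ \rho h\gamma^2-p\end{pmatrix},\qquad
\bF_i=\begin{pmatrix}Dv_i\\ v_i\mm+p\be_i\\ m_i\end{pmatrix}.
\end{equation}
The primitive variables are the rest-mass density $\rho$, the pressure $p$ and the velocity $\bv$, with $|\bv|<1$. We write $\gamma=(1-|\bv|^2)^{-1/2}$, and $\be_i$ is the $i$th unit vector.

An equation of state (EOS) prescribes the specific enthalpy $h=h(p,\rho)$. We let $(\rho,p)$ range over a product $\Omega=I_\rho\times I_p$ of open subintervals of $(0,\infty)$, which may be the whole quadrant. A \emph{causal EOS} is a smooth function $h>0$ on $\Omega$ satisfying the condition of Wu and Tang \cite{WT},
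\begin{equation}\label{eq:causal}
h\Big(\frac1\rho-h_p\Big)<h_\rho<0 .
\end{equation}
Equivalently, $h_\rho<0<h_p-1/\rho$, and the sound speed $c_s$, defined by $hc_s^2=-h_\rho/(h_p-1/\rho)$, is less than one. The EOS is of \emph{Synge type} if $h$ depends only on $\theta=p/\rho$. This subclass contains the ideal gas, but it excludes, for example, a gas with radiation pressure or degeneracy pressure.

Entropy stable (ES) schemes satisfy a discrete entropy inequality. Their standard construction starts from a two-point entropy conservative (EC) flux in the sense of Tadmor \cite{Tadmor}. The order is then raised by linear combinations \cite{LMR}, and dissipation is added \cite{FMT}. Tadmor's general EC flux is a path integral in the entropy variables, so much work has gone into explicit formulas. For the nonrelativistic Euler equations with a real-gas EOS, such formulas were given in \cite{ADC} and, by means of discrete gradients, by Klein et al.\ \cite{Klein}.

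For RHD, explicit EC fluxes were first found for the ideal gas \cite{DT,BK}. The same EOS was treated for relativistic magnetohydrodynamics (MHD) in \cite{WS,DT2}. Xu, Ding and Wu \cite{XDW} obtained a strictly convex entropy, an EC flux and high-order ES schemes for every causal Synge-type EOS. Later work produced a family of convex entropies \cite{CWX} and fully discrete schemes that are stable for several entropies \cite{XW}. Both papers still assume a Synge-type EOS.

Convexity at a single state is understood more generally. Ruggeri and Strumia \cite{RS} related convexity of a given relativistic thermodynamic entropy to causality and positivity of the specific heat. Harten, Lax, Levermore and Morokoff \cite{HLLM} showed that the nonrelativistic Euler equations have a strictly convex entropy near every state where they are hyperbolic. These results suggest that the theory of \cite{XDW} should hold under \eqref{eq:causal} alone. We show that it does not, and we identify the missing condition.

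To state it, consider the heat form $\omega:=\dd h-\dd p/\rho$, whose integral curves are the isentropes. A \emph{label} is a smooth function $\sigma$ on $\Omega$ whose level sets are the isentropes and which satisfies
\begin{equation}\label{eq:label}
\omega=T\,\dd\sigma,\qquad T>0 .
\end{equation}
A label always exists (Lemma \ref{lem:label}). Put $\kappa:=T_\rho/h_\rho$, the derivative of $\ln T$ with respect to $\sigma$ at fixed pressure. The condition is
\begin{equation}\label{eq:C}\tag{C}
\kappa\ \text{ is bounded below on }\sigma^{-1}(K)\text{ for every compact }K\subset\sigma(\Omega).
\end{equation}
A relabelling $\sigma=g(\tilde\sigma)$ replaces $\kappa$ by $g'\kappa+g''/g'$, so \eqref{eq:C} depends only on the EOS. For statements about \emph{all} entropies we also assume
\begin{equation}\label{eq:N}\tag{N}
d\ge2,\quad\text{or}\quad d=1\text{ and }\rho hc_s\text{ is not a function of $p$ alone.}
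\end{equation}
None of the constructions uses \eqref{eq:N}.

Three difficulties arise outside the Synge class:
\begin{itemize}
\item The EOS supplies no temperature and no preferred entropy.
\item The entropy variables no longer split into functions of single parameter variables, and their range need not be convex.
\item A nonexistence result must cover all entropies and all stencils.
\end{itemize}
Our results are as follows.
\begin{itemize}
\item Under \eqref{eq:N}, every entropy is $-Df(\sigma)$ plus an affine function, and a strictly convex one exists if and only if \eqref{eq:C} holds (Theorems \ref{thm:pairs} and \ref{thm:convex}).
\item For every causal EOS and every smooth strictly convex entropy $-Df(\sigma)$, we give an explicit smooth EC flux, a dissipation matrix, and ES schemes of arbitrary order (Theorems \ref{thm:flux}--\ref{thm:ES}). The flux of \cite{XDW} is a special case.
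\item Condition \eqref{eq:C} is also necessary for ES schemes, even when global convexity is not required of the entropy and only a sign normalization is kept (Theorems \ref{thm:obstruction} and \ref{thm:main}).
\item There are analytic causal EOSs, arbitrarily close to an ideal gas, with no strictly convex entropy and no ES scheme for any entropy with nonsingular Hessian (Theorem \ref{thm:example}).
\item The EC flux extends to relativistic MHD for the same class of EOSs (Theorem \ref{thm:MHD}). The Synge-type case was proposed as future work in \cite{XDW}.
\end{itemize}
As in \cite{XDW}, the entropy statements are semi-discrete and apply while the nodal states remain admissible. We report no computations.

Section \ref{sec:entropy} contains the entropy analysis and Section \ref{sec:schemes} constructs the schemes. Section \ref{sec:sharp} proves the converse results, Section \ref{sec:MHD} treats relativistic MHD, and Section \ref{sec:end} concludes.

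\section{Entropy analysis for a causal EOS}\label{sec:entropy}

In this section we classify the entropy pairs, decide when a convex one exists, and prove an inequality for the entropy variables. Subscripts $\rho$ and $p$ denote derivatives in the primitive variables. We write
\[
\bu=\gamma\bv,\quad w=\rho h,\quad \epsilon=w-p,\quad \Delta=1-c_s^2|\bv|^2,\quad N_i=1-v_i^2-c_s^2(|\bv|^2-v_i^2),
\]
so that $\Delta>0$ and $N_i>0$. We also use the vectors
\[
\bm\ell=(h,\bu,-\gamma),\qquad \ba=(\rho,w\bu,w\gamma),\qquad \bn_i=(0,\be_i,v_i).
\]

\subsection{Entropy pairs}

\begin{lemma}\label{lem:label}
Every causal EOS has a label.
\end{lemma}
\begin{proof}
Choose increasing diffeomorphisms $x:I_\rho\to\mathbb R$ and $y:I_p\to\mathbb R$, and put $\xi=y+x$, $\xi'=y-x$. By \eqref{eq:causal}, $\omega=A\,\dd y-B\,\dd x$ with $A,B>0$. Thus $\omega$ is a positive multiple of $\dd\xi'-g\,\dd\xi$, where $g=(B-A)/(A+B)\in(-1,1)$. The solutions of $\dd\xi'/\dd\xi=g$ therefore exist for all $\xi\in\mathbb R$. Let $\sigma$ be the value at $\xi=0$ of the solution through the given point. Then $(\xi,\sigma)$ is a diffeomorphism of $\Omega$ onto $\mathbb R^2$, and $\dd\sigma$ is a positive multiple of $\dd\xi'-g\,\dd\xi$.
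\end{proof}

\begin{lemma}\label{lem:id}
The map $(\rho,p,\bv)\mapsto\bU$ is a diffeomorphism of $\Omega\times\{|\bv|<1\}$ onto an open set $\mathcal G$. On $\mathcal G$,
\begin{equation}\label{eq:id1}
\bm\ell\cdot\dd\bU=-D\omega,\qquad \bm\ell\cdot\ba=\bm\ell\cdot\bn_i=0,\qquad
\dd\bF_i-v_i\,\dd\bU=\bn_i\,\dd p+\gamma\ba\,\dd v_i .
\end{equation}
Regarding $\ba$ and $\bn_i$ as tangent vectors to $\mathcal G$, we have
\begin{equation}\label{eq:id2}
\dd p(\ba)=\frac{wc_s^2}{\gamma\Delta},\qquad
\dd p(\bn_i)=\gamma\,\dd v_i(\ba)=-\frac{c_s^2v_i}{\gamma^2\Delta},\qquad
\dd v_i(\bn_i)=\frac{N_i}{w\gamma^2\Delta}.
\end{equation}
\end{lemma}
\begin{proof}
From $\mm=Dh\bu$, $E=Dh\gamma-p$ and $\bu\cdot\dd\bu=\gamma\,\dd\gamma$ we get $\bu\cdot\dd\mm-\gamma\,\dd E=-\dd(Dh)+\gamma\,\dd p$. This gives the first identity in \eqref{eq:id1}. The second is immediate. The third follows by differentiating $\bF_i=v_i\bU+p\bn_i$, because $\gamma\ba=(D,\mm,E+p)$.

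Differentiating $\mm=(E+p)\bv$ gives
\begin{equation}\label{eq:dv}
w\gamma^2\dd\bv=\dd\mm-\bv\,\dd E-\bv\,\dd p .
\end{equation}
For variations with $\omega=0$ we also have $\dd D/D=\dd p/(wc_s^2)+\gamma^2\bv\cdot\dd\bv$, and hence
\begin{equation}\label{eq:dp}
\dd p=\frac{c_s^2}{\Delta}\Big(\frac h\gamma\,\dd D-\bv\cdot\dd\mm+|\bv|^2\dd E\Big).
\end{equation}
Thus $\dd\bU=0$ implies successively $\omega=0$, $\dd p=0$, $\dd\bv=0$ and $\dd\rho=0$. So the map is a local diffeomorphism. The vectors $\ba$ and $\bn_i$ lie in $\ker\omega$ by \eqref{eq:id1}. Inserting them in \eqref{eq:dv}--\eqref{eq:dp} gives \eqref{eq:id2}.

For injectivity, fix $\bU$. Any preimage satisfies
\[
\bv=\frac{\mm}{E+p},\qquad \rho=\rho(p):=D\sqrt{1-|\bv|^2},\qquad h(p,\rho(p))=\tilde h(p):=\frac{\sqrt{(E+p)^2-|\mm|^2}}{D}.
\]
Here $\tilde h'=1/\rho$ and $\rho'=|\bv|^2/\tilde h\ge0$. The $p\in I_p$ with $E+p>|\mm|$ and $\rho(p)\in I_\rho$ therefore form an interval. At every zero of $h(p,\rho(p))-\tilde h(p)$ in this interval, the derivative equals $(h_p-1/\rho)\Delta>0$. Hence there is at most one zero.
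\end{proof}

\begin{definition}
An \emph{entropy pair} consists of $C^1$ functions $\eta,q_1,\dots,q_d$ on $\mathcal G$ with $\dd q_i=\bW\cdot\dd\bF_i$, where $\bW=\nabla_{\bU}\eta$ are the \emph{entropy variables}. Its potential fluxes are $\psi_i=\bW\cdot\bF_i-q_i$. The pair is \emph{trivial} if $\eta$ is affine in $\bU$. A $C^2$ entropy is called \emph{convex} if its Hessian is positive semidefinite on $\mathcal G$, and \emph{strictly convex} if its Hessian is positive definite on $\mathcal G$.
\end{definition}

For a function $f$ on $\sigma(\Omega)$ we put
\begin{equation}\label{eq:thermo}
S=f(\sigma),\qquad \beta=\frac{f'(\sigma)}T,\qquad \alpha=\beta h-S,\qquad P=\beta p .
\end{equation}
Then $\dd S=\beta\omega$, so $\beta$ is the inverse temperature that belongs to $S$. Nonrelativistic counterparts of the next theorem can be found in \cite{AD,JK}.

\begin{theorem}\label{thm:pairs}
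For every $f\in C^1$, the functions $\eta=-DS$ and $q_i=-DSv_i$ form an entropy pair, with
\begin{equation}\label{eq:W}
\bW=(\alpha,\beta\bu,-\beta\gamma),\qquad \psi_i=Pu_i .
\end{equation}
Under \eqref{eq:N}, every entropy pair is the sum of such a pair and a trivial one.
\end{theorem}
\begin{proof}
Introduce the vector fields $X_i=\bn_i\cdot\nabla_{\bU}$ and $Y=\gamma\ba\cdot\nabla_{\bU}$, and put $\chi_i=q_i-v_i\eta$. By \eqref{eq:id1}, $(\eta,q_i)$ is an entropy pair exactly when
\begin{equation}\label{eq:chi}
\dd\chi_i=(X_i\eta)\,\dd p+(Y\eta-\eta)\,\dd v_i,\qquad i=1,\dots,d .
\end{equation}
For $\eta=-DS$, \eqref{eq:id1} gives $\bW=\beta\bm\ell-(S,\mathbf 0,0)$, which is \eqref{eq:W}. Hence $X_i\eta=0$ and $Y\eta=\eta$, so \eqref{eq:chi} holds with $\chi_i=0$. Also $\psi_i=v_i(\bW\cdot\bU-\eta)=Pu_i$.

Conversely, assume \eqref{eq:chi}. The level sets of $(p,v_i)$ are connected, so $\chi_i=\chi_i(p,v_i)$, with $\partial_p\chi_i=X_i\eta$ and $\partial_{v_i}\chi_i=Y\eta-\eta$. By \eqref{eq:id2}, $X_ip=Yv_i$. The commutator $[X_i,Y]$ has the coefficient vector $\bn_i+(X_ip-Yv_i)(0,\mathbf 0,1)=\bn_i$, so $[X_i,Y]=X_i$. Therefore $X_i(Y\eta-\eta)=Y(X_i\eta)$ in distributions. The mixed derivatives of $\chi_i$ cancel in this identity, and \eqref{eq:id2} leaves
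\begin{equation}\label{eq:wave}
(wc_s)^2\,\partial_p^2\chi_i=\gamma^{-2}N_i\,\partial_{v_i}^2\chi_i .
\end{equation}
We claim that, for some constants,
\begin{equation}\label{eq:bilinear}
\chi_i=a_i+b_ip+(a_0+b_0p)v_i .
\end{equation}

Let $d\ge2$. The function $Y\eta-\eta$ depends only on $(p,v_1)$ and also only on $(p,v_2)$, hence only on $p$. Thus $\partial_{v_i}^2\chi_i=0$. Then \eqref{eq:wave} gives $\partial_p^2\chi_i=0$, and \eqref{eq:bilinear} follows.

Let $d=1$. The right side of \eqref{eq:wave} is $(1-v_1^2)^2\partial_{v_1}^2\chi_1$, which does not depend on $\rho$. By \eqref{eq:N}, $(wc_s)_\rho\neq0$ at some point $(\rho_0,p_0)$. Differentiating \eqref{eq:wave} in $\rho$ shows that $\partial_p^2\chi_1=0$, and then $\partial_{v_1}^2\chi_1=0$, for $p$ near $p_0$. After subtracting a function of the form \eqref{eq:bilinear}, we may assume that $\chi_1=0$ for $p$ near $p_0$. The function $Z(p,\phi)=\chi_1(p,\tanh\phi)\cosh\phi$ solves the linear wave equation
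\[
(wc_s)^2\big|_{\rho=\rho_0}\,Z_{pp}=Z_{\phi\phi}-Z\qquad\text{on }I_p\times\mathbb R .
\]
Its mollifications in $\phi$ are classical solutions with zero Cauchy data at $p=p_0$, so they vanish. This proves \eqref{eq:bilinear}.

The functions \eqref{eq:bilinear} are those of a trivial pair with entropy $\sum_ib_im_i+b_0E-a_0$. Subtracting this pair, we obtain $q_i=v_i\eta$, $X_i\eta=0$ and $Y\eta=\eta$. Since $X_iD=0$ and $YD=D$, the function $\eta/D$ is annihilated by $X_1,\dots,X_d,Y$. These $d+1$ independent fields span $\ker\dd\sigma$, and the level sets of $\sigma$ in $\mathcal G$ are connected. Hence $\eta=-Df(\sigma)$, with $f$ as regular as $\eta$.
\end{proof}

\subsection{Convexity of entropy functions}

The pointwise criterion \eqref{eq:crit} below is of the kind found in \cite{RS,HLLM}, and for a Synge-type EOS it is the criterion of \cite{CWX}. We derive it from a Hessian identity that is needed again later. Choosing one $f$ for all states is an instance of the problem of de Finetti and Fenchel on convex functions with prescribed level sets \cite{Fenchel}.

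\begin{theorem}\label{thm:convex}
For $f\in C^2$, the Hessian of $\eta=-Df(\sigma)$ is the quadratic form
\begin{equation}\label{eq:hess}
\dd\bW\cdot\dd\bU=D(\kappa f'-f'')\,\dd\sigma^2+\beta Q,\qquad
Q=\frac{\gamma}{wc_s^2}\dd p^2+2\,\dd p\,\dd\gamma+w\gamma\big(|\dd\bu|^2-\dd\gamma^2\big),
\end{equation}
and $Q$ is positive definite in $(\dd p,\dd\bu)$. Consequently:
\begin{itemize}
\item[(i)] The entropy $\eta$ is strictly convex if and only if
\begin{equation}\label{eq:crit}
f'>0\ \text{ and }\ f''<\kappa f'\ \text{ on }\Omega,\qquad\text{equivalently}\qquad \beta>0\ \text{ and }\ \beta_\rho>0 .
\end{equation}
It is convex if and only if the corresponding weak inequalities hold.
\item[(ii)] If \eqref{eq:C} holds, some smooth $f$ satisfies \eqref{eq:crit}. If \eqref{eq:C} fails and \eqref{eq:N} holds, the system \eqref{eq:RHD} has no strictly convex entropy.
\end{itemize}
\end{theorem}
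\begin{proof}
Since $\dd S=\beta\omega$, we have
\begin{equation}\label{eq:dW}
\dd\bW=\bm\ell\,\dd\beta+\beta\,(\dd p/\rho,\ \dd\bu,\ -\dd\gamma).
\end{equation}
Using \eqref{eq:id1}, $\mm=Dh\bu$ and $E=Dh\gamma-p$, we get
\[
\dd\bW\cdot\dd\bU=-DT\,\dd\sigma\,\dd\beta+\beta\Big(\frac\gamma\rho\,\dd p\,\dd\rho+2\,\dd p\,\dd\gamma+w\gamma\big(|\dd\bu|^2-\dd\gamma^2\big)\Big).
\]
Because $\sigma_\rho=h_\rho/T<0$, we may use $(p,\sigma)$ as local coordinates. In them, $\dd h=T\,\dd\sigma+\dd p/\rho$ implies $\partial T/\partial p=\partial(1/\rho)/\partial\sigma=:M$. Hence
\[
\dd\rho=\frac{\dd p}{hc_s^2}-\rho^2M\,\dd\sigma,\qquad T\,\dd\beta=(f''-\kappa f')\,\dd\sigma-\beta M\,\dd p .
\]
On substitution the two terms containing $M$ cancel, and \eqref{eq:hess} follows. The last formula also shows that $\beta_\rho$ has the sign of $\kappa f'-f''$.

From $\dd\gamma=\bv\cdot\dd\bu$ we obtain $\dd\gamma^2\le\gamma^2|\bv|^2(|\dd\bu|^2-\dd\gamma^2)$. The middle term of $Q$ is therefore bounded in modulus by $c_s|\bv|<1$ times the sum of the other two. So $Q$ is positive definite. Since $\dd\sigma,\dd p,\dd\bu$ are independent, (i) follows.

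If \eqref{eq:C} holds, a partition of unity on $\sigma(\Omega)$ gives a smooth $g$ with $g(\sigma)<\kappa$ on $\Omega$. Then $f'=\exp\int g$ satisfies \eqref{eq:crit}. Conversely, under \eqref{eq:N} a strictly convex entropy equals $-Df(\sigma)$ plus an affine function. By (i), $\kappa>f''/f'$, which implies \eqref{eq:C}.
\end{proof}

\begin{remark}[Thermodynamically stable EOSs]
If $\sigma$ is the physical entropy, then $T$ is the temperature and $1/\kappa$ is the specific heat at constant pressure. When this is positive, \eqref{eq:C} holds and $f(\sigma)=\sigma$ satisfies \eqref{eq:crit}. A Synge-type EOS has $T=\theta$ and $\kappa=1/h'(\theta)>0$. This recovers the convexity theorem of \cite{XDW}.
\end{remark}

\begin{remark}[Compact ranges]\label{rem:compact}
Every causal EOS satisfies \eqref{eq:C} on any rectangle with compact closure in $\Omega$. Indeed, isentropes are increasing graphs, so $\sigma$ restricts to a label on the rectangle, and $\kappa$ is bounded there. One may take $f(\sigma)=-e^{-A\sigma}$ with $A>\max(0,-\inf\kappa)$.
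\end{remark}

\subsection{Entropy variables}

For $f\in C^2$, the definitions \eqref{eq:thermo} give
\begin{equation}\label{eq:GD}
\dd\alpha=h\,\dd\beta+\frac\beta\rho\,\dd p,\qquad \dd P=\rho\,\dd\alpha-\epsilon\,\dd\beta .
\end{equation}
For two states $L$ and $R$, write $\jump g=g_R-g_L$ and $\avg g=(g_L+g_R)/2$, so that $\jump{g_1g_2}=\avg{g_1}\jump{g_2}+\jump{g_1}\avg{g_2}$. The following quantities measure the failure of the second identity in \eqref{eq:GD} across a jump:
\begin{equation}\label{eq:rel}
\mathcal R_L=\jump P-\rho_L\jump\alpha+\epsilon_L\jump\beta,\qquad
\mathcal R_R=-\jump P+\rho_R\jump\alpha-\epsilon_R\jump\beta .
\end{equation}
They are relative entropies in the rest frame. Since $\mathcal G$ need not be convex, their sign requires a proof.

\begin{lemma}\label{lem:rel}
If $\beta>0$ and $\beta_\rho\ge0$ on $\Omega$, then $\mathcal R_L,\mathcal R_R\ge0$. If moreover $\beta_\rho>0$, both are positive unless $(\rho_L,p_L)=(\rho_R,p_R)$.
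\end{lemma}
\begin{proof}
By symmetry it suffices to treat $\mathcal R_L$. The form $\beta\omega$ is closed, so $\beta_ph_\rho=\beta_\rho(h_p-1/\rho)+\beta/\rho^2$. Hence $\beta_p<0$. Put $\Phi=\beta_R(\epsilon+p_R)/\rho-S$. Then
\[
\mathcal R_L=\rho_L(\Phi_L-\Phi_R),\qquad \dd\Phi=(\beta_R-\beta)\,\omega+\beta_R\frac{p-p_R}{\rho^2}\,\dd\rho .
\]
Suppose first that $\rho_L\le\rho_R$ and $p_L\ge p_R$. Move from $R$ at constant pressure to $(\rho_L,p_R)$, and then at constant density to $L$. Along this path the second term of $\dd\Phi$ vanishes, $\omega>0$ and $\beta\le\beta_R$. So $\Phi_L\ge\Phi_R$, with strict inequality if $\beta_\rho>0$ and the two points differ. If $\rho_L\ge\rho_R$ and $p_L\le p_R$, both signs are reversed and the conclusion is the same.

In the remaining case $\jump\rho\jump p>0$. Follow the isentrope from $L$ into the closed rectangle spanned by $L$ and $R$, until it meets $\rho=\rho_R$ or $p=p_R$. It must do so, because it is an increasing graph that leaves every compact subset of $\Omega$. Along this arc $\omega=0$ and $(p-p_R)\,\dd\rho<0$, so $\Phi$ decreases strictly. Its endpoint is covered by the previous cases.
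\end{proof}

\section{Entropy stable schemes}\label{sec:schemes}

In this section we construct the schemes for an arbitrary causal EOS and an arbitrary smooth $f$ satisfying \eqref{eq:crit}.

\subsection{Two-point entropy conservative flux}

\begin{definition}[\cite{Tadmor}]
A two-point flux $\bF_i^{EC}(\bU_L,\bU_R)$ is EC if it is consistent with $\bF_i$ and $\jump\bW\cdot\bF_i^{EC}=\jump{\psi_i}$.
\end{definition}

We keep the velocity averages of \cite{WS,XDW}. The task is then to find means of $\rho$ and $\epsilon$ that satisfy a discrete form of \eqref{eq:GD}. Let $(z_1,z_2)$ be smooth coordinates mapping $\Omega$ onto a rectangle. The choice $(z_1,z_2)=(\rho,p)$ is always available. We use the symmetrized discrete gradient of Itoh and Abe \cite{IA} (compare \cite{Klein}):
\[
\delta_1g=\frac12\sum_{K=L,R}\frac{g(z_{1,R},z_{2,K})-g(z_{1,L},z_{2,K})}{\jump{z_1}},\qquad
\delta_2g=\frac12\sum_{K=L,R}\frac{g(z_{1,K},z_{2,R})-g(z_{1,K},z_{2,L})}{\jump{z_2}}.
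\]
A quotient with zero denominator means the partial derivative. Each $\delta_kg$ is an average of a partial derivative of $g$, so it is smooth and symmetric in the two states. Moreover,
\begin{equation}\label{eq:dg}
\jump g=\delta_1g\,\jump{z_1}+\delta_2g\,\jump{z_2}.
\end{equation}
Put $\mathcal J(g_1,g_2)=\delta_1g_1\,\delta_2g_2-\delta_2g_1\,\delta_1g_2$ and $J=\mathcal J(\alpha,\beta)$. Matching coefficients of jumps would require division by $J$, whose sign we do not control for distant states. We avoid this by using Lemma \ref{lem:rel}. Fix a constant $\nu>0$, or take $\nu=0$ if $J$ never vanishes, and define
\begin{equation}\label{eq:means}
\hat\rho=\frac{J\,\mathcal J(P,\beta)+\nu(\mathcal R_R\rho_L+\mathcal R_L\rho_R)}{J^2+\nu(\mathcal R_L+\mathcal R_R)},\qquad
\hat\epsilon=\frac{J\,\mathcal J(P,\alpha)+\nu(\mathcal R_R\epsilon_L+\mathcal R_L\epsilon_R)}{J^2+\nu(\mathcal R_L+\mathcal R_R)} .
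\end{equation}

\begin{theorem}\label{thm:flux}
Let
\[
\hat p=\frac{\avg P}{\avg\beta},\qquad \hat w=\frac{\hat\epsilon+\hat p}{\avg\gamma^2-|\avg\bu|^2},\qquad
\hat\ba=\big(\hat\rho,\ \hat w\avg\bu,\ \hat w\avg\gamma\big).
\]
Then
\begin{equation}\label{eq:flux}
\bF_i^{EC}=\avg{u_i}\,\hat\ba+(0,\hat p\,\be_i,0)
\end{equation}
is an EC flux. It is symmetric and smooth on all of $\mathcal G\times\mathcal G$, and it is Lorentz covariant. In addition,
\begin{equation}\label{eq:ahat}
\hat\ba\cdot\jump\bW=\frac{\beta_L\beta_R}{\avg\beta}\,\jump p .
\end{equation}
\end{theorem}
\begin{proof}
We first check the denominators. We have $\avg\gamma^2-|\avg\bu|^2=\frac12(1+\gamma_L\gamma_R-\bu_L\cdot\bu_R)\ge1$. If $(\rho_L,p_L)\ne(\rho_R,p_R)$, then $\mathcal R_L+\mathcal R_R>0$ by Lemma \ref{lem:rel}. If the two points coincide, $J$ is the Jacobian of $(\alpha,\beta)$. It is nonzero because $\dd\alpha\wedge\dd\beta=(\beta\beta_\rho/\rho)\,\dd p\wedge\dd\rho$. Thus the flux is smooth. It is symmetric because exchanging the states exchanges $\mathcal R_L$ and $\mathcal R_R$.

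At equal states, \eqref{eq:GD} gives $\mathcal J(P,\beta)=\rho J$ and $\mathcal J(P,\alpha)=\epsilon J$. Hence $\hat\ba=\ba$, and the flux is consistent.

Next, by \eqref{eq:dg} the matrix with columns $(\jump g,\delta_1g,\delta_2g)$, $g=P,\alpha,\beta$, is singular. Expanding its determinant gives
\[
\mathcal J(P,\beta)\jump\alpha-\mathcal J(P,\alpha)\jump\beta=J\jump P .
\]
The definitions \eqref{eq:rel} give
\[
(\mathcal R_R\rho_L+\mathcal R_L\rho_R)\jump\alpha-(\mathcal R_R\epsilon_L+\mathcal R_L\epsilon_R)\jump\beta=(\mathcal R_L+\mathcal R_R)\jump P .
\]
Adding $J$ times the first identity to $\nu$ times the second, we obtain
\begin{equation}\label{eq:dGD}
\hat\rho\,\jump\alpha-\hat\epsilon\,\jump\beta=\jump P .
\end{equation}

Since $\gamma^2-|\bu|^2=1$, we have $\avg\bu\cdot\jump\bu=\avg\gamma\jump\gamma$. Therefore
\[
\avg\bu\cdot\jump{\beta\bu}-\avg\gamma\jump{\beta\gamma}=-\big(\avg\gamma^2-|\avg\bu|^2\big)\jump\beta .
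\]
With \eqref{eq:dGD}, this yields $\hat\ba\cdot\jump\bW=\jump P-\hat p\jump\beta$, which equals the right side of \eqref{eq:ahat}. Consequently,
\[
\jump\bW\cdot\bF_i^{EC}=\avg{u_i}\big(\jump P-\hat p\jump\beta\big)+\hat p\jump{\beta u_i}
=\avg{u_i}\jump P+\avg P\jump{u_i}=\jump{\psi_i}.
\]

Finally, $\hat\rho,\hat p,\hat w$ are unchanged when both states undergo the same Lorentz transformation. With $u^a=(\gamma,\bu)$ and the Minkowski metric $g^{ab}$, the flux consists of components of the vector $\hat\rho\avg{u^a}$ and of the symmetric tensor $\hat w\avg{u^a}\avg{u^b}+\hat pg^{ab}$. This is the asserted covariance.
\end{proof}

The flux uses $h,S,\beta$ at the four corners of a coordinate rectangle. Once $S$ is known, it involves no quadrature and no inversion of the entropy variables. If only $h$ is given, $S$ is obtained beforehand from the scalar ODE in Lemma \ref{lem:label}.

When $(\rho,\beta)$ ranges over a rectangle, these are convenient coordinates. Then $J=\delta_1\alpha>0$, since $\partial\alpha/\partial\rho|_\beta=-\beta\beta_\rho/(\rho\beta_p)>0$. With $\nu=0$, \eqref{eq:means} becomes $\hat\rho=\delta_1P/\delta_1\alpha$ and $\hat\epsilon=\hat\rho\,\delta_2\alpha-\delta_2P$. We give two examples, writing $\avg g_{\ln}=\jump g/\jump{\ln g}$.

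\begin{remark}[Synge-type EOS]
Here $\beta=\rho/p$, $P=\rho$ and $\alpha=\ln\rho+\mathcal F(\beta)$ for some function $\mathcal F$. Thus $\hat\rho=\avg\rho_{\ln}$ and $\hat\epsilon=\avg\rho_{\ln}\jump{\mathcal F}/\jump\beta$, and \eqref{eq:flux} is the flux of \cite{XDW}.
\end{remark}

\begin{remark}[Gas with radiation]
Let $p=\rho T+bT^4$ and $\epsilon=\rho+\rho T/(\Gamma-1)+3bT^4$, with $b>0$ and $1<\Gamma\le2$. This EOS is not of Synge type. For the physical entropy, $\beta=1/T$, $P=\rho+bT^3$ and $\alpha=\ln\rho+\beta+\frac{\ln\beta}{\Gamma-1}+\mathrm{const}$. Hence
\[
\hat\rho=\avg\rho_{\ln},\qquad
\hat\epsilon=\avg\rho_{\ln}\Big(1+\frac1{(\Gamma-1)\avg\beta_{\ln}}\Big)+bT_LT_R\big(T_L^2+T_LT_R+T_R^2\big).
\]
\end{remark}

\subsection{Entropy conservative schemes}

We write the schemes in the direction $x=x_1$ and keep all $d$ velocity components. Cartesian schemes in several dimensions are obtained by summing over the directions. Conversely, a conservative Cartesian scheme restricts to the form below on data that depend only on $x_1$.

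\begin{definition}\label{def:ES}
A \emph{scheme} is a system
\begin{equation}\label{eq:scheme}
\frac{\dd\bU_j}{\dd t}=-\frac{\widehat\bF_{j+\frac12}-\widehat\bF_{j-\frac12}}{\Delta x},\qquad j\in\mathbb Z,
\end{equation}
where $\widehat\bF_{j+\frac12}$ is a fixed function of finitely many neighbouring states, equal to $\bF_1(\bU)$ when they all equal $\bU$. It is ES for an entropy pair if there is a function $\widehat q$ of the same kind, consistent with $q_1$, such that
\begin{equation}\label{eq:ES}
\bW_j\cdot\big(\widehat\bF_{j+\frac12}-\widehat\bF_{j-\frac12}\big)\ge\widehat q_{j+\frac12}-\widehat q_{j-\frac12}
\end{equation}
for all grid data in $\mathcal G$. This says that $\frac{\dd}{\dd t}\eta(\bU_j)+(\widehat q_{j+\frac12}-\widehat q_{j-\frac12})/\Delta x\le0$. The scheme is EC if equality always holds.
\end{definition}

Following \cite{LMR}, let $c_1,\dots,c_k$ solve $\sum_rrc_r=1$ and $\sum_rr^{2s-1}c_r=0$ for $s=2,\dots,k$, and put
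\begin{equation}\label{eq:LMR}
\widetilde\bF_{j+\frac12}=\sum_{r=1}^kc_r\sum_{s=0}^{r-1}\bF_1^{EC}(\bU_{j-s},\bU_{j-s+r}).
\end{equation}
Form $\widetilde q_{j+\frac12}$ in the same way from $q^{EC}=\avg\bW\cdot\bF_1^{EC}-\avg{\psi_1}$. The resulting scheme is EC and has order $2k$. Indeed,
\[
\widetilde\bF_{j+\frac12}-\widetilde\bF_{j-\frac12}=\sum_rc_r\big(\bF_1^{EC}(\bU_j,\bU_{j+r})-\bF_1^{EC}(\bU_j,\bU_{j-r})\big),
\]
and $\bW_j\cdot\bF_1^{EC}(\bU_j,\bU_l)=q^{EC}(\bU_j,\bU_l)+\psi_1(\bU_j)$. This gives equality in \eqref{eq:ES}. The order follows by Taylor expansion, because $\bF_1^{EC}$ is smooth, symmetric and consistent.

\subsection{Entropy stable schemes}

\subsubsection{Dissipation matrix}

Put $s=wc_s/\sqrt{N_1}$ and
\[
\lambda_\pm=\frac{(1-c_s^2)v_1\pm c_s\gamma^{-1}\sqrt{N_1}}{\Delta},\qquad
\bm\Lambda=\operatorname{diag}(\lambda_-,v_1,\dots,v_1,\lambda_+).
\]
If $d\ge2$, let $\mathbf t_2,\dots,\mathbf t_d$ be obtained from $\be_2,\dots,\be_d$ by the Gram--Schmidt process for the quadratic form $|\mathbf t|^2+\gamma^2(\bv\cdot\mathbf t)^2$.

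\begin{theorem}\label{thm:R}
The matrix $\bR=(\br_-,\br_1,\dots,\br_d,\br_+)$ with columns
\begin{equation}\label{eq:R}
\br_\pm=\frac{\ba\pm s\bn_1}{\sqrt{2\beta s|\lambda_\pm-v_1|}},\qquad
\br_1=\frac{\partial_\rho\bU}{\sqrt{-D\beta_\rho h_\rho}},\qquad
\br_l=\frac{(\mathbf t_l\cdot\nabla_{\bv})\bU}{\sqrt{\beta w\gamma^3}}\quad(2\le l\le d)
\end{equation}
satisfies $\partial\bF_1/\partial\bU=\bR\bm\Lambda\bR^{-1}$ and $\partial\bU/\partial\bW=\bR\bR^\top$.
\end{theorem}
\begin{proof}
Let $\mathbf A=\partial\bF_1/\partial\bU$ and $\mathcal H=\partial\bW/\partial\bU$. By \eqref{eq:id1}, $(\mathbf A-v_1)\br=\bn_1\,\dd p(\br)+\gamma\ba\,\dd v_1(\br)$. So $\br_1,\dots,\br_d$ have eigenvalue $v_1$. For $\br=\ba\pm s\bn_1$, \eqref{eq:id2} gives
\[
\gamma\,\dd v_1(\br)=\lambda_\pm-v_1,\qquad \dd p(\br)=\pm s(\lambda_\pm-v_1),
\]
and hence $\mathbf A\br=\lambda_\pm\br$.

By \eqref{eq:dW}, $\ba\cdot\dd\bW=\beta\,\dd p$ and $\bn_1\cdot\dd\bW=\beta\gamma\,\dd v_1$. It follows that $\mathcal H\mathbf A$ is symmetric and that $\br^\top\mathcal H\br=\pm2\beta s(\lambda_\pm-v_1)$. As $\mathcal H$ is positive definite, $\lambda_-<v_1<\lambda_+$. So the three eigenspaces are $\mathcal H$-orthogonal, and $\br_\pm$ have unit $\mathcal H$-length. On variations with $\dd p=0$, the form \eqref{eq:hess} equals
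\[
-D\beta_\rho h_\rho\,\dd\rho^2+\beta w\gamma^3\big(|\dd\bv|^2+\gamma^2(\bv\cdot\dd\bv)^2\big).
\]
Thus $\br_1,\dots,\br_d$ are $\mathcal H$-orthonormal. Therefore $\bR^\top\mathcal H\bR=\mathbf I$, that is, $\mathcal H^{-1}=\bR\bR^\top$.
\end{proof}

At an interface, we evaluate $\bm\Lambda$ and \eqref{eq:R} at the arithmetic mean of the primitive variables, except that we replace $\ba$ by $\hat\ba$. Denote the results by $\bm\Lambda_{j+\frac12}$ and $\bR_{j+\frac12}$. This replacement plays the role of the special enthalpy average in \cite{XDW}.

\subsubsection{High-order entropy stable schemes}

As in \cite{FMT}, we interpolate the scaled entropy variables $\by=\bR_{j+\frac12}^\top\bW$. Let $\by^\pm$ be right and left values at $x_{j+\frac12}$ from any finite-stencil interpolation of order $2k+1$, for instance ENO. Define
\begin{equation}\label{eq:ESflux}
\widehat\bF_{j+\frac12}=\widetilde\bF_{j+\frac12}-\frac12\big(\bR|\bm\Lambda|\mathbf g\big)_{j+\frac12},\qquad
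\mathbf g=\operatorname{minmod}\big(\jump\by,\ \by^+-\by^-\big).
\end{equation}
Here minmod acts componentwise. It returns the argument of smaller modulus if the two have the same sign, and zero otherwise.

\begin{theorem}\label{thm:ES}
The scheme \eqref{eq:scheme} with the flux \eqref{eq:ESflux} is ES, and its truncation error on smooth solutions is $O(\Delta x^{2k})$. All grid data with constant $p$ and $v_1=0$ are steady, whatever the densities and tangential velocities.
\end{theorem}
\begin{proof}
Put $\widehat q=\widetilde q-\frac12\avg\bW^\top\bR|\bm\Lambda|\mathbf g$. The left side of \eqref{eq:ES} minus the right side equals
\[
\frac14\big(\jump\by^\top|\bm\Lambda|\mathbf g\big)_{j+\frac12}+\frac14\big(\jump\by^\top|\bm\Lambda|\mathbf g\big)_{j-\frac12}\ge0 .
\]
For smooth data $|\mathbf g|\le|\by^+-\by^-|=O(\Delta x^{2k+1})$, which gives the order.

If $p$ is constant and $v_1=0$, every two-point flux equals $(0,p\be_1,0)$. Moreover, $\hat\ba\cdot\jump\bW=0$ by \eqref{eq:ahat}, and $\bn_1\cdot\jump\bW=\jump{\beta u_1}=0$. So the first and last components of $\jump\by$ vanish, and hence so do those of $\mathbf g$. The other components of $\mathbf g$ are multiplied by the eigenvalue $v_1=0$.
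\end{proof}

\section{Sharpness of the condition on the EOS}\label{sec:sharp}

In this section the entropy is no longer assumed to be convex. Adding a trivial pair does not affect whether a scheme is ES. Under \eqref{eq:N} it therefore suffices to consider $\eta=-Df(\sigma)$.

\subsection{Entropy stability forces convexity}

When $\bU\mapsto\bW$ is not injective, Tadmor's identity imposes a compatibility condition on the potential flux; see \cite{Klein}. We show that ES schemes with any stencil obey the same condition, and that it fails as soon as $\beta$ turns back along an isobar.

\begin{theorem}\label{thm:obstruction}
Let $\eta=-Df(\sigma)$, where $f\in C^2$ and $f'$ has no zero.
\begin{itemize}
\item[(i)] If some scheme is ES for $\eta$, then $\rho\mapsto\beta(\rho,p)$ is monotone for each $p$.
\item[(ii)] Suppose that for each $p\in I_p$ the Hessian of $\eta$ is positive definite at some state with pressure $p$. Then an ES scheme for $\eta$ exists if and only if $\eta$ is convex on all of $\mathcal G$.
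\end{itemize}
\end{theorem}
\begin{proof}
(i) Suppose that $\bW_L=\bW_R$. Apply \eqref{eq:ES} to the data equal to $\bU_L$ for $j\le0$ and to $\bU_R$ for $j>0$, and sum over a long range of $j$. Since $\bW_j$ is constant, the sum telescopes to $\bW_L\cdot\jump{\bF_1}\ge\jump{q_1}$, that is, $\jump{\psi_1}\ge0$. Exchanging the states gives $\jump{\psi_1}=0$.

Now take two points of $\Omega$ with the same $(\alpha,\beta)$, and give them a common velocity with $v_1\ne0$. By \eqref{eq:W} and $\beta\ne0$, their pressures agree. Thus
\begin{equation}\label{eq:disjoint}
\text{distinct isobars have disjoint images in the $(\alpha,\beta)$-plane.}
\end{equation}

Assume that $\beta(\cdot,p_0)$ is not monotone. Then there are $\rho_1<\rho_2<\rho_3$ such that its value at $\rho_2$ is strictly larger than both other values, or strictly smaller than both. By Sard's theorem, some regular value $b\neq0$ of $\beta(\cdot,p_0)$ strictly separates the middle value from the other two. Let $(\rho_-,\rho_+)$ be the component of $\{\beta(\cdot,p_0)\ne b\}$ containing $\rho_2$. By the implicit function theorem, its endpoints continue to $C^1$ solutions $\rho_\pm(p)$ of $\beta=b$ for $p$ near $p_0$, and $\beta-b$ keeps its sign between them.

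Let $\mathcal C_p$ be the path traced by $(\alpha,\beta)$ on $[\rho_-(p),\rho_+(p)]\times\{p\}$. All these paths lie in one closed half-plane bounded by the line $\beta=b$. Their endpoints $(\alpha_\pm(p),b)$ lie on that line. By \eqref{eq:GD} and integration by parts,
\[
\alpha_+-\alpha_-=-\int_{\rho_-}^{\rho_+}(\beta-b)\,h_\rho\,\dd\rho\ne0,\qquad \frac{\dd\alpha_\pm}{\dd p}=\frac b{\rho_\pm}.
\]
So the two endpoints are distinct and move in the same direction as $p$ varies. For $p_1\ne p_0$ close to $p_0$, the endpoints of $\mathcal C_{p_0}$ and $\mathcal C_{p_1}$ therefore alternate along the line. By the Jordan curve theorem, two paths in a closed half-plane with alternating endpoints on its boundary intersect. This contradicts \eqref{eq:disjoint}.

(ii) By \eqref{eq:hess}, the hypothesis gives $f'>0$, and $\beta_\rho>0$ somewhere on each isobar. If an ES scheme exists, (i) gives $\beta_\rho\ge0$ on $\Omega$. So $\eta$ is convex by Theorem \ref{thm:convex}.

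Conversely, let $\eta$ be convex, so that $\mathcal R_L,\mathcal R_R\ge0$ by Lemma \ref{lem:rel}. If $\mathcal R_L+\mathcal R_R>0$, define $\hat\rho,\hat\epsilon$ by \eqref{eq:means} with $\nu=1$ and $J$ replaced by $0$. Otherwise take arithmetic means. In both cases \eqref{eq:dGD} holds. So \eqref{eq:flux} is an EC flux, and it defines an EC scheme.
\end{proof}

Some normalization of the entropy is unavoidable in such a statement. Every scheme is EC for a trivial pair, and a scheme that is EC for $\eta$ is also EC for $-\eta$. We can now state the full characterization.

\begin{theorem}\label{thm:main}
For a causal EOS, under \eqref{eq:N}, the following are equivalent.
\begin{itemize}
\item[(a)] Condition \eqref{eq:C} holds.
\item[(b)] The system \eqref{eq:RHD} has a strictly convex entropy on $\mathcal G$.
\item[(c)] For some smooth strictly convex entropy there are EC and ES schemes of every order.
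\item[(d)] Some scheme is ES for some entropy $-Df(\sigma)$, with $f\in C^2$ and $f'>0$, whose Hessian is positive definite at one state, at least, of each pressure.
\end{itemize}
Without \eqref{eq:N}, (a) and (d) are still equivalent, and they imply (b) and (c).
\end{theorem}
\begin{proof}
By Theorem \ref{thm:convex} and Section \ref{sec:schemes}, (a) implies (b), (c) and (d). Clearly (c) implies (b). Under \eqref{eq:N}, (b) implies (a) by Theorem \ref{thm:convex}. If (d) holds, the entropy is convex by Theorem \ref{thm:obstruction}. Then $\kappa\ge f''/f'$, which gives (a).
\end{proof}

\subsection{A causal EOS without entropy stable schemes}

Let $1<\Gamma<2$, $n=\Gamma/(\Gamma-1)>2$ and $0<\mu\le n-2$. On $\Omega=(0,\infty)^2$ consider
\begin{equation}\label{eq:bad}
h=1+\frac p\rho\Big(n+\mu\,\frac{p^{\,n-1}-\rho^n}{p^{\,n-1}+\rho^n}\Big).
\end{equation}
As $\mu\to0$, its ratio to the ideal EOS $1+np/\rho$ tends uniformly to one. The internal energy $e=h-1-p/\rho$ is positive. At fixed $\rho$ it tends to $0$ as $p\to0$ and to $\infty$ as $p\to\infty$. If $n-\mu\ge4$, then $h\ge1+4\theta$, so Taub's inequality $(h-\theta)(h-4\theta)\ge1$ from kinetic theory \cite{Taub} also holds. An example is the rational EOS
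\[
h=1+\frac p\rho\cdot\frac{4\rho^5+6p^4}{\rho^5+p^4}.
\]

\begin{theorem}\label{thm:example}
The EOS \eqref{eq:bad} is causal. In every dimension $d\ge1$:
\begin{itemize}
\item[(i)] Every convex entropy is affine in $\bU$ on the open set $\{p>\rho^\Gamma\}$. In particular, there is no strictly convex entropy.
\item[(ii)] No scheme is ES for an entropy $-Df(\sigma)$ with $f\in C^2$ and $f'$ nowhere zero. In particular, no scheme is ES for any $C^2$ entropy whose Hessian is nonsingular on $\mathcal G$.
\end{itemize}
\end{theorem}
\begin{proof}
Put
\[
\zeta=\frac{p^{\,n-1}}{\rho^n},\qquad t=\frac{\zeta-1}{\zeta+1},\qquad k=n+\mu t>2,\qquad k_1=\zeta\frac{\dd k}{\dd\zeta}=\frac\mu2(1-t^2)>0 .
\]
Then $h=1+k\theta$, $-\rho h_\rho=\theta(k+nk_1)$ and $\rho h_p-1=k-1+(n-1)k_1$. Hence $h_\rho<0<h_p-1/\rho$ and
\[
\frac{hc_s^2}{\theta}=\frac{k+nk_1}{k-1+(n-1)k_1}\in(1,2).
\]
Since $h>2\theta$, we have $c_s<1$, so the EOS is causal. Also $(\rho hc_s)^2>\rho p$, which is unbounded on each isobar. So \eqref{eq:N} holds and Theorem \ref{thm:pairs} applies.

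Next we find a label. Since $\theta=(p\zeta)^{1/n}$,
\[
\omega=\theta\Big(\frac{\mu t}n\,\dd\ln p+\Big(\frac kn+k_1\Big)\dd\ln\zeta\Big).
\]
With $r=1/(n(2+\mu))$, define
\[
\sigma=(\zeta-1)\Big(\frac{p^\mu\,\zeta^{\mu-n}}{(1+\zeta)^{\mu n}}\Big)^r,\qquad
T=(2+\mu)\Big(\frac{p^2\,\zeta^{n+2}}{(1+\zeta)^{2n}}\Big)^r .
\]
Then $T\sigma=(2+\mu)\theta t$, and for $\zeta\ne1$,
\[
\dd\ln|\sigma|=\mu r\,\dd\ln p+\Big(\frac{1+t}{2t}+(\mu-n)r-\mu nr\,\frac{1+t}2\Big)\dd\ln\zeta .
\]
Multiplying these two identities gives $T\,\dd\sigma=\omega$, and by continuity this holds on all of $\Omega$. For fixed $p$, the function $\sigma$ increases strictly with $\zeta$. It tends to $-\infty$ as $\zeta\to0$, and it grows like $\zeta^{(n+\mu)r}$ as $\zeta\to\infty$. So $(p,\sigma)$ are global coordinates ranging over $(0,\infty)\times\mathbb R$, and $\sigma$ is a label. We now regard $T$ and $\beta$ as functions of $(p,\sigma)$.

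The isentrope $\sigma=0$ is the curve $\zeta=1$. Fix $\sigma\ne0$ and let $p\to0$. Then $\zeta\to\infty$ if $\sigma>0$, and $\zeta\to0$ if $\sigma<0$. Since $n>2$, in both cases
\begin{equation}\label{eq:limit}
\frac{T(p,\sigma)}{T(p,0)}=\Big(\frac{4^n\zeta^{n+2}}{(1+\zeta)^{2n}}\Big)^r\longrightarrow0 .
\end{equation}

(i) If $-Df(\sigma)$ is convex, then $\beta=f'/T$ is nonnegative and nonincreasing in $\sigma$, by Theorem \ref{thm:convex}. For $\sigma>0$ this gives
\[
0\le f'(\sigma)\le f'(0)\,\frac{T(p,\sigma)}{T(p,0)}\qquad\text{for all }p>0 .
\]
By \eqref{eq:limit}, $f$ is constant on $\{\sigma>0\}=\{p>\rho^\Gamma\}$.

(ii) If $f'$ has no zero, \eqref{eq:limit} shows that $\beta(p,\pm1)/\beta(p,0)\to+\infty$ as $p\to0$. So $\beta$ is not monotone on any isobar with sufficiently small $p$, and Theorem \ref{thm:obstruction}(i) applies. By \eqref{eq:hess}, a nonsingular Hessian forces $f'\ne0$.
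\end{proof}

By Remark \ref{rem:compact}, the same EOS has ES schemes of every order on each compact range of $(\rho,p)$. The entropy has to be changed as the range grows.

\section{Extension to relativistic MHD}\label{sec:MHD}

Let $d=3$ and let $\bB$ be the magnetic field. Put
\[
p_B=\tfrac12\big(|\bB|^2-|\bv\times\bB|^2\big),\qquad
\mm_B=|\bB|^2\bv-(\bv\cdot\bB)\bB,\qquad
\bH=\gamma^{-2}\bB+(\bv\cdot\bB)\bv,
\]
and $E_B=\bv\cdot\mm_B+p_B$. Let $\bU,\bF_i,\bW$ denote the same functions of $(\rho,p,\bv)$ as before. The conservative variables and fluxes of relativistic MHD are
\[
\bU^M=(\bU,\mathbf 0)+(0,\mm_B,E_B,\bB),\qquad
\bF_i^M=(\bF_i,\mathbf 0)+\big(0,\ v_i\mm_B-B_i\bH+p_B\be_i,\ m_{B,i},\ v_i\bB-B_i\bv\big).
\]
We use the symmetrizable form of Wu and Shu \cite{WS},
\[
\partial_t\bU^M+\sum_i\partial_{x_i}\bF_i^M+\mathbf S\,\nabla\cdot\bB=\mathbf 0,\qquad \mathbf S=(0,\bH,\bv\cdot\bB,\bv).
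\]
Define $\bW^M=(\bW,\beta\gamma\bH)$, $\varphi=\bW^M\cdot\mathbf S=\beta\gamma\,\bv\cdot\bB$ and $\psi_i^M=\beta u_i(p+p_B)$. For this system, a consistent two-point flux $\bF_i^\star$ is called EC \cite{WS} if
\begin{equation}\label{eq:ECM}
\jump{\bW^M}\cdot\bF_i^\star+\jump\varphi\avg{B_i}=\jump{\psi_i^M}.
\end{equation}
Covariant convexity of the physical entropy in relativistic MHD goes back to \cite{RS2}. We include a short proof of the version needed here.

\begin{theorem}\label{thm:MHD}
Let the EOS be causal and let the smooth function $f$ satisfy \eqref{eq:crit}. Then $\bU^M$ gives local coordinates in which $\eta=-Df(\sigma)$ has gradient $\bW^M$ and positive definite Hessian. Moreover,
\[
\bF_i^\star=(\bF_i^{EC},\mathbf 0)+(0,\bG_m,G_E,\bG_B)
\]
is a smooth symmetric EC flux, where
\begin{align*}
\hat\mm&=(\bB_L\cdot\bB_R)\avg\bv-\tfrac12(\avg\bv\cdot\bB_L)\bB_R-\tfrac12(\avg\bv\cdot\bB_R)\bB_L,\\
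\bG_m&=\avg{v_i}\hat\mm-\avg{B_i}\avg\bH+\avg{p_B}\be_i,\qquad
\bG_B=\avg{v_i}\avg\bB-\avg{B_i}\avg\bv,\\
G_E&=\avg\bv\cdot\bG_m+\avg\bH\cdot\bG_B+\avg{\bv\cdot\bB}\avg{B_i}-\avg{v_ip_B}.
\end{align*}
\end{theorem}
\begin{proof}
We have $\mm_B=-\nabla_{\bv}p_B$ and $\bH=\nabla_{\bB}p_B$. Hence $\dd E_B=\bv\cdot\dd\mm_B+\bH\cdot\dd\bB$. This gives $\bW^M\cdot\dd\bU^M=\bW\cdot\dd\bU=\dd\eta$ and
\begin{align*}
\dd\bW^M\cdot\dd\bU^M&=\dd\bW\cdot\dd\bU+\beta\gamma\,(\dd\bv\cdot\dd\mm_B+\dd\bH\cdot\dd\bB)\\
&=\dd\bW\cdot\dd\bU+\beta\gamma\,\big(|\dd\bv\times\bB|^2+|\dd\bB|^2-|\bv\times\dd\bB|^2\big),
\end{align*}
because the mixed derivatives of $p_B$ cancel. This form is positive definite in $(\dd\rho,\dd p,\dd\bv,\dd\bB)$. So $\dd\bU^M$ is invertible, and the first assertion follows.

The flux is smooth and symmetric. Its consistency follows from $\bv\cdot\bH=\bv\cdot\bB$, $\bB\cdot\bH=2p_B$ and $\bv\cdot\mm_B=|\bv\times\bB|^2$. By Theorem \ref{thm:flux}, the identity \eqref{eq:ECM} reduces to
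\[
\jump{\beta\gamma\bv}\cdot\bG_m-\jump{\beta\gamma}G_E+\jump{\beta\gamma\bH}\cdot\bG_B
+\jump{\beta\gamma\,\bv\cdot\bH}\avg{B_i}-\jump{\beta\gamma\,v_ip_B}=0 .
\]
Apply the product rule to the factor $\beta\gamma$. The coefficient of $\jump{\beta\gamma}$ vanishes by the definition of $G_E$. The coefficient of $\avg{\beta\gamma}$ is
\[
\avg{v_i}\big(\jump\bv\cdot\hat\mm+\jump\bH\cdot\avg\bB-\jump{p_B}\big).
\]
Let $K(\bv)=(\bv\times\bB_L)\cdot(\bv\times\bB_R)$. This is a quadratic form in $\bv$ with $\frac12\nabla K(\avg\bv)=\hat\mm$. Therefore
\[
\jump{p_B}-\jump\bH\cdot\avg\bB=\tfrac12(\bH_L\cdot\bB_R-\bH_R\cdot\bB_L)=\tfrac12\big(K(\bv_R)-K(\bv_L)\big)=\jump\bv\cdot\hat\mm ,
\]
so this coefficient vanishes as well.
\end{proof}

To obtain a scheme of order $2k$, apply \eqref{eq:LMR} to $\bF_1^\star$ and to $\avg{B_1}$. Discretize the term $\mathbf S\,\partial_xB_1$ by $\mathbf S_j(\widetilde B_{1,j+\frac12}-\widetilde B_{1,j-\frac12})/\Delta x$. By \eqref{eq:ECM},
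\[
\bW_L^M\cdot\bF_1^\star+\varphi_L\avg{B_1}=q^\star+\psi^M_{1,L},\qquad
q^\star=\avg{\bW^M}\cdot\bF_1^\star+\avg\varphi\avg{B_1}-\avg{\psi_1^M},
\]
and $q^\star$ is consistent with $\eta v_1$. The argument after \eqref{eq:LMR} then shows that the scheme is EC.

\section{Conclusions}\label{sec:end}

The Synge-type assumption in \cite{XDW} can be replaced by condition \eqref{eq:C}. This condition holds for every thermodynamically stable causal EOS, and for every causal EOS on a compact range of density and pressure. It yields a strictly convex entropy, explicit smooth EC fluxes for RHD and relativistic MHD, and ES schemes of arbitrary order for RHD. It cannot be weakened, in the sense of Theorem \ref{thm:main}. It does not follow from causality, even in combination with Taub's inequality.

The classification of entropies leaves out one case: $d=1$ with $\rho hc_s$ a function of $p$ alone. There all our constructions remain valid, but necessity is proved only among entropies of the form $-Df(\sigma)$.

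\end{document}
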